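\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm,amsfonts}
\usepackage{enumerate}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{thmm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\con}{\operatorname{Con}^\omega(X,e,d)}
\newcommand{\olim}{\lim\nolimits^\omega}

\begin{document}
\title{A short proof of the Conner--Kent theorem on\\ fundamental groups of asymptotic cones}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Conner and Kent proved that when a local form of Gromov's loop division property fails, the fundamental group of the corresponding asymptotic cone is not simple and is not a free product of countable groups. In particular, it is uncountable and not free. We give a short, self-contained proof based on the uniform metric on the loop space and the normal form in a free product.
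\end{abstract}

\tableofcontents

\section{Introduction}

Gromov \cite[Section 5.F]{Gr} related the fundamental groups of asymptotic cones to the problem of cutting long loops into shorter ones. All cones of a finitely generated group are simply connected exactly when every long loop in its Cayley graph can be cut into boundedly many loops of half the length; detailed proofs are due to Papasoglu \cite{Pap} and Dru\c tu \cite{Dru}. When this fails, very different groups can appear. Burillo \cite{Bur} found the Hawaiian earring group inside the fundamental groups of the cones of $Sol_3$, and Velut \cite{Vel} extended this to real triangulable Lie groups with a quotient of SOL type. On the other hand, the fundamental group of a cone can be an uncountable free power of any countable group \cite{DS}, and it can be infinite cyclic \cite{OOS}.

Conner and Kent \cite{CK} introduced a local version of Gromov's property, \emph{$\epsilon$-coarse loop divisibility}, and showed that its failure forces the fundamental group to be complicated. The purpose of this note is to give a simpler proof of that theorem. Call a metric space \emph{cobounded} if, for some $R$, any point can be moved by an isometry to within $R$ of any other point. Homogeneous spaces and Cayley graphs are cobounded.

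\begin{thmm}[\ref{notsimple}, \ref{uncountable}, \ref{notfree}]\label{main}
Let $X$ be a cobounded geodesic metric space. Suppose that there is no $\epsilon>0$ for which $X$ is $\epsilon$-coarsely loop divisible with respect to $(\omega,d)$. Then the fundamental group of $\con$ is uncountable, not free, and not simple. Moreover, every decomposition of it as a free product has a factor which is both uncountable and not free.
\end{thmm}

The proof in \cite{CK} treats the conclusions separately. Uncountability comes from a theorem of Cannon and Conner \cite{CC}. Non-freeness comes from a form of Higman's theorem \cite{Hig} on free images of the Hawaiian earring group, and the statement on free products from Eda's theorem \cite{Eda} on homomorphisms from that group to free products. Non-simplicity is obtained by coning off a family of small loops and analysing nullhomotopies in the resulting space.

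Our proof uses none of these results, and no theory of the Hawaiian earring group. Chains in the loop space define normal subgroups of the fundamental group, and sampling a chain gives a partition in the shape of a grid. This is the only geometric step, and it already gives non-simplicity. The other conclusions come from solving equations $x_i=w_i(x_{i+1})$ in the fundamental group. For free products one explicit word suffices: if $1\neq a\in C$ and $z\notin C$, then for large $k$ the map
\[
x\longmapsto z\,(xax^{-1}a)^k
\]
increases the number of $B$-syllables of \emph{every} element of $C*B$.

Several of the ideas are borrowed. The normal subgroups and the grid are a variant of discrete homotopy theory \cite{BP,PW}, and the uniform metric on loops was used to study homotopy groups by Brazas and Fabel \cite{BF}. The infinite products which give uncountability are standard; see \cite{CC}. Playing nested equations against a length function goes back to Higman \cite{Hig} and Dudley \cite{Dud}. The closest results for free products are those of Eda \cite{Eda}, Slutsky \cite{Sl}, and Bogopolski and Corson \cite{BC}, which restrict homomorphisms into an arbitrary free product. The saving here comes from needing less: we collect countably many factors into a single one, $C$, and ignore the letters of $C$ when measuring length.

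The other theorem in the introduction of \cite{CK} concerns local simple connectivity.

\begin{thmm}[\ref{slsc}, \ref{discs}, \ref{simply}]\label{second}
Let $X$ be a cobounded geodesic metric space and fix $(\omega,d)$.
\begin{enumerate}[1)]
\item If $X$ is uniformly $\epsilon$-coarsely loop divisible, then $\con$ is uniformly locally simply connected, and some asymptotic cone of $X$ is simply connected.
\item If $\con$ is semilocally simply connected, then $X$ is $\epsilon$-coarsely loop divisible for some $\epsilon>0$.
\end{enumerate}
\end{thmm}

Part 2) is immediate from the grid argument. Part 1) plays no role in Theorem \ref{main}; for completeness we prove it in Section \ref{section simply}, following Papasoglu's construction.

\subsection{Definitions}

\textbf{Asymptotic cones:} Let $\omega$ be a non-principal ultrafilter on $\N$, let $d=(d_n)$ be positive numbers with $\olim d_n=\infty$, and let $e=(e_n)$ be points of a metric space $X$. For sequences in $X$ put $\dist\bigl((p_n),(q_n)\bigr)=\olim\dist(p_n,q_n)/d_n$. The cone $\con$ consists of the sequences at finite distance from $e$, where sequences at distance zero are identified. It is complete, and it is geodesic if $X$ is \cite[Chapter I.5]{BH}.

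Rectifiable paths in $X$ are parameterized on $[0,1]$ at constant speed, and $|\gamma|$ denotes length. If $L=\olim|\gamma_n|/d_n$ is finite and $(\gamma_n(0))$ is a point of the cone, then $\gamma(t)=(\gamma_n(t))$ is an $L$-Lipschitz path in the cone, called the \emph{limit} of the $\gamma_n$.

A metric space is \emph{semilocally simply connected} if each point has a neighborhood all of whose loops are nullhomotopic in the whole space. It is \emph{uniformly locally simply connected} if for each $\eta>0$ all loops of small enough diameter bound discs of diameter at most $\eta$.

\medskip
\noindent\textbf{Partitions} \cite{Pap,CK}\textbf{:} A \emph{partition} of the unit disc $\D$ is a finite cell decomposition whose closed $2$-cells are discs and whose vertices have degree at least $3$. A \emph{partition of a loop} $\gamma:\partial\D\to X$ in a geodesic space is a map from the vertices of such a decomposition to $X$ which agrees with $\gamma$ at the vertices on $\partial\D$. Extend it to the edges, using $\gamma$ on $\partial\D$ and geodesics elsewhere. The boundaries of the $2$-cells then give loops in $X$, the \emph{pieces}. Let $P(\gamma,\delta)$ be the least number of pieces in a partition of $\gamma$ whose pieces all have length less than $\delta$, or $\infty$ if there is no such partition.

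In a Cayley graph, loops are edge paths, partitions must send vertices to vertices, and the isometries we use are left translations.

\section{Coarse Loop Division Property}

Throughout, $X$ is a cobounded geodesic metric space and $Y=\con$.

\begin{defn}[\cite{CK}]
For $m\in\N$ let
\[
\vartheta(m)=\sup\bigl\{P(\gamma,|\gamma|/2)\ \big|\ \gamma\text{ is a loop in }X,\ m-1<|\gamma|\le m\bigr\},
\]
with $\sup\emptyset=0$. The space $X$ is \emph{$\epsilon$-coarsely loop divisible} with respect to $(\omega,d)$ if for each $\delta\in(0,\epsilon)$ there is a $K<\infty$ such that, $\omega$-almost surely, $\vartheta\le K$ on the integers in $[\delta d_n,\epsilon d_n]$. It is \emph{uniformly} so if one $K$ works for all $\delta$.
\end{defn}

\begin{defn}
Let $\pi=\pi_1(Y,e)$. Let $\Omega$ be the space of continuous loops in $Y$ based at $e$, with the metric $\sup_t\dist(\alpha(t),\beta(t))$, and let $\mathbf e\in\Omega$ be the constant loop. For $r>0$, an \emph{$r$-chain} is a finite sequence in $\Omega$ whose consecutive terms are at distance at most $r$. Define
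\begin{align*}
H(r)&=\{[\alpha]\in\pi\mid \alpha\text{ lies in the closed ball of radius $r$ about }e\},\\
N(r)&=\{[\alpha]\in\pi\mid \alpha\text{ is joined to $\mathbf e$ by an $r$-chain}\}.
\end{align*}
\end{defn}

Clearly $H(r)$ is a subgroup, $H(r)\subset N(r)$, and both sets shrink as $r$ decreases.

\begin{lem}\label{normal}
Whether $\alpha$ is joined to $\mathbf e$ by an $r$-chain depends only on $[\alpha]$, and $N(r)$ is a normal subgroup of $\pi$.
\end{lem}

\begin{proof}
A homotopy is uniformly continuous, so homotopic loops are joined by an $r$-chain. Being joined by an $r$-chain is therefore an equivalence relation on $\pi$. Concatenating every term of an $r$-chain with a fixed loop, on either side, gives an $r$-chain. So the relation is compatible with multiplication, and the class $N(r)$ of the identity is a normal subgroup.
\end{proof}

\begin{lem}\label{grid}
If $X$ is not $\epsilon$-coarsely loop divisible, then $H(\epsilon)\not\subset N(r)$ for some $r>0$.
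\end{lem}

\begin{proof}
For some $\delta\in(0,\epsilon)$, the supremum $M_n$ of $\vartheta$ on $[\delta d_n,\epsilon d_n]$ satisfies $\olim M_n=\infty$. For $\omega$-almost every $n$, choose a loop $\gamma_n$ with
\[
\delta d_n-1<|\gamma_n|\le\epsilon d_n\qquad\text{and}\qquad P(\gamma_n,|\gamma_n|/2)\ge\min\{M_n,n\}.
\]
After applying isometries, we may assume that $\dist(\gamma_n(0),e_n)$ is bounded. Put $L=\olim|\gamma_n|/d_n\in[\delta,\epsilon]$. The limit $\gamma$ of the $\gamma_n$ is an $L$-Lipschitz loop based at $e$, so $[\gamma]\in H(\epsilon)$. We show that $[\gamma]\notin N(r)$ for $r=L/9$.

Otherwise there is an $r$-chain $\gamma=\alpha_0,\alpha_1,\dots,\alpha_k=\mathbf e$ with $k\ge1$. Choose $m\ge9$ so large that the points $y_{ij}=\alpha_i(j/m)$, $j\in\mathbb Z/m$, satisfy $\dist(y_{ij},y_{i,j+1})\le r$. We also have $\dist(y_{ij},y_{i+1,j})\le r$. Choose representatives $y_{ij}=(y_{ij}^n)$ with $y_{0j}^n=\gamma_n(j/m)$ and $y_{kj}^n=e_n$.

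Draw $k+1$ concentric circles in $\D$, numbered inwards from $\partial\D$, and $m$ equally spaced radial segments from the innermost circle to $\partial\D$. They divide $\D$ into $km$ quadrilaterals and a central disc. Sending the vertex on circle $i$ and segment $j$ to $y_{ij}^n$ gives a partition of $\gamma_n$.

The boundary edges have length $|\gamma_n|/m\le|\gamma_n|/9$. Each of the finitely many other edges has a length $\ell_n$ with $\olim\ell_n/d_n\le L/9$. So, $\omega$-almost surely, all edges are shorter than $|\gamma_n|/8$. (In a Cayley graph, move each $y_{ij}^n$ to a nearest vertex, sliding along $\gamma_n$ if $i=0$. This changes the edge lengths by at most $1$, which does not affect the estimate.) The quadrilateral pieces are then shorter than $|\gamma_n|/2$, and the central piece has length $0$. Thus $P(\gamma_n,|\gamma_n|/2)\le km+1$ $\omega$-almost surely, contrary to the choice of $\gamma_n$.
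\end{proof}

\begin{prop}\label{slsc}
If $Y$ is semilocally simply connected, then $X$ is $\epsilon$-coarsely loop divisible for some $\epsilon>0$.
\end{prop}

\begin{proof}
Some $H(\epsilon)$ is trivial. Apply Lemma \ref{grid}.
\end{proof}

\begin{prop}\label{notsimple}
Under the hypothesis of Theorem \ref{main}, there are radii $r_1>r_2>\cdots$ tending to $0$ and elements $a_i\in H(r_i)\setminus N(r_{i+1})$. In particular, $\pi$ is not simple.
\end{prop}

\begin{proof}
Start with $r_1=1$. Lemma \ref{grid} with $\epsilon=r_i$ gives $a_i$ and $r_{i+1}$, and we may decrease $r_{i+1}$ so that $r_{i+1}\le r_i/2$. The normal subgroup $N(r_2)$ contains $a_2\ne1$ and does not contain $a_1$.
\end{proof}

\subsection{Nested equations}\label{section equations}

Assume the hypothesis of Theorem \ref{main}, take $r_i$ and $a_i$ from Proposition \ref{notsimple}, and write $H_i=H(r_i)$. All we use in this subsection is that $Y$ is complete, $r_i$ decreases to $0$, and $a_i\in H_i\setminus H_{i+1}$.

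\begin{thm}\label{uncountable}
Each $H_m$ has cardinality at least $2^{\aleph_0}$. In particular, $\pi$ is uncountable.
\end{thm}

The proof rests on the following lemma. A \emph{word over $H_i$} is a nonempty finite product $w(x)$ of the letters $x$, $x^{-1}$ and elements of $H_i$.

\begin{lem}\label{solve}
Let $w_i$ be a word over $H_i$ for each $i\ge m$. Then there are elements $x_i\in H_i$ such that $x_i=w_i(x_{i+1})$ for all $i\ge m$.
\end{lem}

\begin{proof}
Let $\Omega_i$ be the closed ball of radius $r_i$ about $\mathbf e$ in $\Omega$. It is complete because $Y$ is. Represent each coefficient of $w_i$ by a fixed loop in $\Omega_i$. For $\xi\in\Omega_{i+1}$, substitute $\xi$ for $x$ and its reverse for $x^{-1}$, and concatenate the letters of $w_i$ on subintervals of equal length. This defines a $1$-Lipschitz map $W_i:\Omega_{i+1}\to\Omega_i$ with $[W_i(\xi)]=w_i([\xi])$.

For $l>i$ put $\xi_i^l=W_i\circ\cdots\circ W_{l-1}(\mathbf e)$. If $l'>l$, then $\xi_i^l$ and $\xi_i^{l'}$ are the images of $\mathbf e$ and of $\xi_l^{l'}\in\Omega_l$ under the same $1$-Lipschitz map, so they are within $r_l$ of each other. Hence $\xi_i^l$ converges to some $\xi_i\in\Omega_i$ as $l\to\infty$. Passing to the limit in $\xi_i^l=W_i(\xi_{i+1}^l)$ gives $\xi_i=W_i(\xi_{i+1})$. Take $x_i=[\xi_i]$.
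\end{proof}

\begin{proof}[Proof of Theorem \ref{uncountable}]
For each sequence $s=(s_i)_{i\ge m}$ of zeros and ones, choose a solution $x_i(s)\in H_i$ of the equations $x_i=a_i^{s_i}x_{i+1}$. Suppose that $s$ and $t$ first differ at $i$, say $s_i=1$ and $t_i=0$, and that $x_m(s)=x_m(t)$. Cancelling the common initial factors gives $a_ix_{i+1}(s)=x_{i+1}(t)$. Then $a_i\in H_{i+1}$, which is false. So $s\mapsto x_m(s)$ is injective.
\end{proof}

\begin{thm}\label{notfree}
If $\pi=*_jG_j$, then some $G_j$ is both uncountable and not free. In particular, $\pi$ is not free.
\end{thm}

Recall that each element of a free product $C*B$ has a unique normal form
\[
x=c_0b_1c_1\cdots b_pc_p,\qquad b_l\in B\setminus\{1\},\quad c_l\in C,\quad c_l\ne1\text{ for }0<l<p.
\]
Put $\|x\|=p$. Then $\|x^{-1}\|=\|x\|$ and $\|xy\|\le\|x\|+\|y\|$, and $\|x\|=0$ exactly when $x\in C$.

\begin{lem}\label{word}
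Let $a\in C\setminus\{1\}$, $z\in (C*B)\setminus C$ and $k>\|z\|$. Then
\[
\bigl\|z(xax^{-1}a)^k\bigr\|>\|x\|\qquad\text{for every }x\in C*B.
\]
\end{lem}

\begin{proof}
If $x\in C$, the left side is $\|z\|>0$. Otherwise, substitute the normal form of $x$ into $(xax^{-1}a)^k$. Where $x$ meets $x^{-1}$, the letters from $C$ combine to $c_pac_p^{-1}\ne1$. Where $x^{-1}$ meets $x$, they combine to $c_0^{-1}ac_0\neq1$. The result is thus in normal form, and $\|(xax^{-1}a)^k\|=2k\|x\|$. Since $\|z\|<k\le k\|x\|$, the left side is at least $2k\|x\|-\|z\|>k\|x\|\ge\|x\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{notfree}]
Suppose that every $G_j$ is countable or free. Splitting the free factors into infinite cyclic groups, we may assume that every $G_j$ is countable. Each $a_i$ involves only finitely many factors, so $\pi=C*B$ where $C$ is countable and contains all the $a_i$. By Theorem \ref{uncountable} we can choose $z_i\in H_i\setminus C$. Choose integers $k_i>\|z_i\|$, and use Lemma \ref{solve} to solve
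\[
x_i=z_i\bigl(x_{i+1}\,a_i\,x_{i+1}^{-1}\,a_i\bigr)^{k_i},\qquad i\ge1.
\]
By Lemma \ref{word}, $\|x_1\|>\|x_2\|>\|x_3\|>\cdots$. This is impossible for non-negative integers.
\end{proof}

This completes the proof of Theorem \ref{main}.

\subsection{Simply connected cones}\label{section simply}

It remains to prove part 1) of Theorem \ref{second}. In this subsection $X$ is uniformly $\epsilon$-coarsely loop divisible, with constant $K\ge1$.

\begin{prop}\label{discs}
Every loop in $Y$ of diameter at most $\rho<\epsilon/3$ bounds a disc of diameter at most $9K\rho$. Hence $Y$ is uniformly locally simply connected.
\end{prop}

We iterate the following step, as in \cite{Pap}. By \emph{holes} in $\D$ we mean the interiors of finitely many closed discs in $\D$ with disjoint interiors.

\begin{lem}\label{holes}
Let $\alpha:\partial\D\to Y$ be a loop of diameter at most $\rho$, where $0<\rho<\epsilon/3$, and let $y$ be a point of its image. Then $\alpha$ extends continuously over the complement of some holes, so that the image stays within $K\rho$ of $y$ and the boundary of each hole has image of diameter at most $3\rho/4$.
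\end{lem}

\begin{proof}
Choose $t_0,\dots,t_{m-1}$ in cyclic order on $\partial\D$, with $m\ge3$ and $\alpha(t_0)=y$, so that the arcs between them have images of diameter at most $\rho/4$. Draw the chords $t_jt_{j+1}$ and $t_0t_j$. Fix representatives of the points $\alpha(t_j)$, consisting of vertices if $X$ is a Cayley graph, and map each chord to a limit of geodesics between these representatives. Declare the $m$ regions between the arcs and their chords to be holes. Their boundaries have images of diameter at most $\rho/2$.

Let $T$ be one of the remaining triangles. Its boundary is mapped to a reparameterization of the limit $\tau$ of geodesic triangles $\tau_n$, where $\tau$ passes through $y$ and $L=\olim|\tau_n|/d_n\le3\rho<\epsilon$. (A reparameterization here is a composition with a degree one map of the circle.) If $L=0$, make the interior of $T$ a hole. Otherwise, $\omega$-almost surely, $\tau_n$ has a partition with at most $K$ pieces, all shorter than $|\tau_n|/2$. By Euler's formula it has at most $3K$ edges. There are finitely many such decompositions of $\D$ up to orientation-preserving homeomorphism, so a single one, $Q$, occurs $\omega$-almost surely.

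Parameterize the edges at constant speed and pass to the limit. This gives a continuous map from the $1$-skeleton of $Q$ to $Y$ whose boundary loop is again a reparameterization of $\tau$. The boundary of each $2$-cell is mapped to a loop of length at most $L/2$, hence of diameter at most $3\rho/4$. The whole image is a connected union of at most $K$ such loops and contains $y$, so it lies within $K\rho$ of $y$. Place a copy of $Q$ in the interior of $T$ and declare its open $2$-cells to be holes. On the surrounding annulus, use a homotopy between the two reparameterizations inside the image of $\tau$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{discs}]
We may assume $\rho>0$. Put $\rho_i=(3/4)^i\rho$. At stage $0$ the interior of $\D$ is the only hole. At stage $i$ we have a continuous extension of the loop over the complement of some holes, whose boundaries have images of diameter at most $\rho_i$. For each hole $\Delta$ choose a point $y_\Delta$ in the image of $\partial\Delta$. Applying Lemma \ref{holes} to the closure of each $\Delta$, with the point $y_\Delta$, gives stage $i+1$.

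Let $F_i:\D\to Y$ be the stage $i$ map, extended by the constant $y_\Delta$ on each hole $\Delta$. Then $F_{i+1}$ is uniformly within $K\rho_i$ of $F_i$. So the $F_i$ converge uniformly to a map $F$ which extends the loop and is within $4K\rho$ of $F_0$. The image of $F$ has diameter at most $\rho+8K\rho\le9K\rho$. Every $p\in\D$ has a neighborhood on which $F_i$ stays within $\rho_i$ of $F_i(p)$. Since $\rho_i\to0$, the uniform limit $F$ is continuous.
\end{proof}

\begin{prop}\label{simply}
There is a scaling sequence $d'$ such that $\operatorname{Con}^\omega(X,e,d')$ is simply connected.
\end{prop}

\begin{proof}
Each fixed positive integer $k$ satisfies, $\omega$-almost surely, the conditions that $k^2\le d_n$ and that $\vartheta\le K$ on $[d_n/k^2,\epsilon d_n]$. Let $k_n$ be the largest $k$ satisfying them, or $1$ if there is none. Then $\olim k_n=\infty$. Put $d_n'=d_n/k_n$. We have, $\omega$-almost surely, $d'_n\ge k_n$ and $\vartheta\le K$ on $[d_n'/k_n,\epsilon k_nd_n']$. So $X$ is uniformly $\epsilon'$-coarsely loop divisible with respect to $(\omega,d')$ for every $\epsilon'>0$. By Proposition \ref{discs}, every loop in the new cone bounds a disc.
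\end{proof}

\section{Examples}

Conner and Kent \cite[Section 3]{CK} verify the hypothesis of Theorem \ref{main}, for every pair $(\omega,d)$, in many cases. These include $SL_3(\mathbb Z)$, the Baumslag--Solitar groups $BS_{pq}$ with $|p|\ne|q|$, and $Sol_3$. In the other direction, the fundamental groups from \cite{DS} and \cite{OOS} mentioned in the introduction are free products of countable groups. By Theorem \ref{main}, the corresponding finitely generated groups are $\epsilon$-coarsely loop divisible for some $\epsilon>0$, with respect to the pairs that produce those cones.

The argument of Section \ref{section equations} is not special to cones. It applies to any pointed complete metric space in which the subgroups $H(r)$ do not stabilize as $r\to0$. For the Hawaiian earring, it recovers the known fact that the fundamental group is not a free product of countable groups.

\end{document}
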